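# Milnor's theorem on hyperbolic components without quasiconformal surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milnor proved that every bounded hyperbolic component of polynomial maps is diffeomorphic to a space of Blaschke products, is a cell with a unique postcritically finite center, and is determined up to canonical biholomorphism by its reduced mapping scheme. We give a short proof that uses no quasiconformal maps. Cauchy's formula shows that the linearized conjugacy equation has only the zero solution. One application of the implicit function theorem then shows both that the model map is a local diffeomorphism and that the canonical maps are holomorphic. Montel's theorem makes the result global.

## 1. Introduction

### The theorem

A *scheme* is a finite set $S$ with a map $F:S\to S$ and degrees $d(s)\ge1$. A vertex is *critical* if $d(s)\ge2$. We require that every vertex lie in the forward orbit of a critical vertex, and that every cycle contain a critical vertex. The *weight* is $w=\sum_s(d(s)-1)$. The *reduced scheme* $\overline S$ consists of the critical vertices, with their degrees and the first return map.

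For a scheme $S_0$, let $\mathcal P^{S_0}\cong\mathbb C^w$ be the space of self-maps
$$f(s,z)=(F(s),f_s(z))$$
of $S_0\times\mathbb C$, where $f_s$ is a monic centered polynomial of degree $d(s)$. A one-point scheme gives the ordinary monic centered polynomials. A *bounded hyperbolic component* $H$ is a connected component of the set of $f$ all of whose critical orbits converge to attracting cycles in $S_0\times\mathbb C$.

For $f\in H$, let $U_f$ be the union of the Fatou components containing a critical or postcritical point. These components, with the action and degrees of $f$, form a scheme $S_f$, also of weight $w$.

The *model space* $\mathcal B^S$ consists of the self-maps $\beta(s,z)=(F(s),\beta_s(z))$ of $S\times\mathbb D$ such that:

- $\beta_s$ is a Blaschke product of degree $d(s)$ with $\beta_s(1)=1$;
- $\beta_s(0)=0$ if $s$ is periodic;
- the zeros of $\beta_s$, with multiplicity, have sum $0$ if $s$ is not periodic.

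If $d(s)=1$, then $\beta_s$ is the identity. Thus $\mathcal B^S=\mathcal B^{\overline S}$.

Put $\beta_*(s,z)=(F(s),z^{d(s)})$. This formula also defines an element of $\mathcal P^S$, whose hyperbolic component we call $H_*$. Let $\Gamma$ be the finite group of bijections $(s,z)\mapsto(\sigma(s),\rho_sz)$, with $|\rho_s|=1$, that commute with $\beta_*$. It acts on $H_*$ by conjugation.

A *model map* is a continuous map $\pi:H\to\mathcal B^S$ such that $\pi(f)$ is conformally conjugate to $f|_{U_f}$ for every $f\in H$.

**Theorem** (Milnor [M1, Theorem 5.1, Corollary 5.2, Theorem 6.1]). *Let $H\subset\mathcal P^{S_0}$ be a bounded hyperbolic component. All its maps have the same scheme $S$, up to isomorphism, and the following hold.*

*(a) Model maps $H\to\mathcal B^S$ exist and are finite in number. Each is a real-analytic diffeomorphism.*

*(b) $H$ is homeomorphic to $\mathbb R^{2w}$ and contains exactly one postcritically finite map, its center.*

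*(c) Let $H_1,H_2$ be bounded hyperbolic components with the same reduced scheme, possibly in different parameter spaces. If $\pi_1,\pi_2$ are model maps for them, then $\pi_2^{-1}\circ\pi_1:H_1\to H_2$ is biholomorphic.*

*(d) The resulting biholomorphisms $H\to H_*$ form a single orbit under $\Gamma$.*

### Previous work

The quadratic case is due to Douady, Hubbard and Sullivan [DH], and Rees [R] treated quadratic rational maps. Milnor's theorem, first circulated in 1992, generalizes an unpublished theorem of McMullen.

Milnor's proof is the simplest complete one that I know. It has three stages.

1. Fatou components are marked at boundary points, using local connectivity of the Julia set.
2. Local sections of the model map are built by quasiconformal surgery and the measurable Riemann mapping theorem with parameters. The basin is then reconstructed from a tower of branched coverings.
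3. Holomorphy is proved separately. Kœnigs coordinates and a second tower of coverings handle maps without critical orbit relations. Density of those maps and smoothness handle the rest.

Later extensions, such as [WY] and [GWW], also use surgery. Transversality results of Epstein, Levin, and Levin–Shen–van Strien give local information about multipliers by other methods (see [Le], [LSS]), but do not give the Blaschke model.

### What is new

The contribution is the proof. It uses none of the tools in stages 1–3, and critical orbit relations need no separate treatment. It rests on two observations.

- The equation $f\circ h=h\circ g$, on relatively compact discs in the basins, can be solved for $(f,h)$ by the implicit function theorem. The required injectivity follows from Cauchy's formula (Lemma 3). The solution is holomorphic in $g$, which gives (c) almost at once.
- The model map is proper, by a normal families argument (Proposition 7).

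I keep Milnor's model space and his final step of counting centers in a covering. The barycenter normalization goes back to Douady and Earle [DE]. The linearized equation is familiar from Lyubich's study of hybrid classes [Ly]; see [LSW] for a recent extension. Lemma 3 is an elementary form of the infinitesimal pullback argument of Avila, Lyubich and de Melo [ALM]. No result from these papers is assumed. The real, critically marked and rational variants in [M1, §§7–9] are not treated here.

### Standard facts

We use the following basic polynomial dynamics [M2], which holds in the same way on a finite union of planes.

- Hyperbolicity is an open condition.
- For $f\in H$, the filled Julia set $K(f)$ lies in $\{|z|\le2\}$, by Böttcher's theorem and Koebe's estimate. So the critical points and values are bounded, and $H$ is bounded.
- The bounded Fatou components are the components of $\operatorname{int}K(f)$. They are simply connected. Each maps properly onto another, with degree one more than the number of its critical points.
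- On each component of $U_f$, orbits converge locally uniformly to an attracting cycle. The immediate basin of that cycle contains a critical point.

Proper holomorphic self-maps of $\mathbb D$ are finite Blaschke products. If $b$ is one, with zeros $a_j$, then
$$\frac{zb'(z)}{b(z)}=\sum_j\frac{1-|a_j|^2}{|z-a_j|^2}>0\qquad(|z|=1).\tag{1}$$
If $b(0)=0$ and $\deg b\ge2$, this quantity exceeds $1$. In that case, applying (1) to $b(z)/z$ shows that $b$ has exactly $\deg b-1$ fixed points on the circle, all simple.

We also use Carathéodory's kernel theorem [P, §1.4]. Let $V_j$ and $V$ be bounded simply connected domains containing $x$. Suppose that every compact subset of $V$ lies in $V_j$ for large $j$, and that every domain containing $x$ and lying in infinitely many $V_j$ lies in $V$. Then the Riemann maps $\mathbb D\to V_j$ sending $0$ to $x$ with positive derivative converge locally uniformly to that of $V$, and their inverses converge likewise.

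## 2. The model space

Write $\mathcal B=\mathcal B^S$, and let $Z=\{(s,0):s\text{ periodic}\}$. By the Schwarz lemma, the orbits of any $\beta\in\mathcal B$ converge locally uniformly to $Z$.

A *trap* for $\beta$ is a union of discs $D=\bigcup_s\{s\}\times\{|z|<r_s\}$, with $0<r_s<1$, that contains all critical points of $\beta$ and satisfies $\beta(\overline D)\subset D$.

Traps exist. First choose the radii at nonperiodic vertices, treating $s$ before $F(s)$ and taking each radius close enough to $1$. Then write each cycle as $s_1\mapsto\dots\mapsto s_k\mapsto s_1$ with $s_k$ critical. By the Schwarz lemma, it suffices to take $r_{s_1}$ close to $1$, and then $r_{s_1}<\dots<r_{s_k}$ close to each other.

**Lemma 1.** *$\mathcal B$ is a real-analytic manifold homeomorphic to $\mathbb R^{2w}$. Its only postcritically finite element is $\beta_*$.*

*Proof.* We have
$$\beta_s(z)=\prod_j\frac{1-\bar a_j}{1-a_j}\cdot\frac{z-a_j}{1-\bar a_jz}.$$
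This depends real-analytically on the coefficients of $\prod_j(z-a_j)$, which we use as coordinates. The normalization says that one specified coefficient vanishes, so the others range over an open subset of $\mathbb C^{d(s)-1}$. Dividing all roots by $1-\max_j|a_j|$ maps this subset homeomorphically onto $\mathbb C^{d(s)-1}$.

Let $\beta$ be postcritically finite. Let $Q$ be a union of small discs about the points of $Z$, such that $Q\setminus Z$ contains no postcritical point. A connected finite covering of a punctured disc is a punctured disc. Hence each component of $\beta^{-n}(Q)$ contains just one point of $\beta^{-n}(Z)$.

Any segment in $\{s\}\times\mathbb D$ lies in $\beta^{-n}(Q)$ for large $n$. So $\{s\}\times\mathbb D$ contains at most one point that eventually lands in $Z$. If $(F(s),0)$ is such a point, then all zeros of $\beta_s$ coincide. The normalization forces $\beta_s=z^{d(s)}$, and $(s,0)$ is again such a point. Working backwards from the cycles gives $\beta=\beta_*$. ∎

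## 3. Charts

A *chart* of $f\in H$ is a conformal isomorphism $\phi:S\times\mathbb D\to U_f$ whose *model* $\phi^{-1}\circ f\circ\phi$ belongs to $\mathcal B$. Let $E$ be the space of pairs $(f,\phi)$, with locally uniform convergence of charts. Let $\Pi:E\to\mathcal B$ send a pair to its model.

**Lemma 2.** *The scheme $S_f$ is constant on $H$ up to isomorphism. The projection $E\to H$ is a finite covering, and $\Pi$ is continuous.*

*Proof.* **Normalizing.** Let $\delta$ be the hyperbolic distance, with $\tanh\delta(0,a)=|a|$. Then
$$\log\cosh\delta(p,a)=\text{const}-\operatorname{Re}(\bar pa)+\tfrac12\bigl(|p|^2-\operatorname{Re}(\bar p^2a^2)\bigr)+O(|p|^3).$$
By Möbius invariance, the proper function $p\mapsto\sum_j\log\cosh\delta(p,a_j)$ is therefore strictly convex along geodesics. Its unique minimum point, the *barycenter* of the $a_j$, is continuous in the $a_j$ and Möbius equivariant. It equals $0$ exactly when $\sum_j a_j=0$.

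Take any Riemann maps $\psi:S\times\mathbb D\to U_f$ inducing an isomorphism $S\cong S_f$, and put $b=\psi^{-1}\circ f\circ\psi$. The other Riemann maps inducing this isomorphism are $\psi_s\circ m_s$, where $m_s\in\operatorname{Aut}\mathbb D$ is determined by $p_s=m_s(0)$ and $q_s=m_s(1)$. They form a chart exactly when:

- for periodic $s$, $p_s$ is the attracting periodic point of $b$ in that disc;
- for nonperiodic $s$, $p_s$ is the barycenter of $b_s^{-1}(p_{F(s)})$, counted with multiplicity;
- $b_s(q_s)=q_{F(s)}$ for all $s$.

These conditions determine the $p_s$. The $q_s$ are found by choosing a fixed point on the circle for one return map of each cycle, and then taking images and successive preimages. By (1), all these fixed points and preimages are simple. So the number of solutions is finite and positive, and they remain distinct and move continuously with $b$.

It remains to show that, locally in $f$, the scheme is constant and $\psi$ and $b$ can be chosen continuously.

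**The scheme is locally constant.** Take a chart $\phi_0$ of $f_0$, with $S=S_{f_0}$, and a trap $D$ for its model. Write $W=\phi_0(D)=\bigcup_sW_s$. For $f$ in a small ball $N$ about $f_0$, the disc $W_s$ contains $d(s)-1$ critical points, there are no others, and $f(\overline{W_s})\subset W_{F(s)}$. Thus $W_s$ lies in a Fatou component $U_s(f)$, whose attracting cycle lies in $W$. It follows that $U_s(f)$ is the increasing union of the components of $f^{-n}(W)$ containing $W_s$.

Fix $n$. Since $f^n$ has no critical value on $\partial W$, the set $f^{-n}(\partial W)$ is a finite union of disjoint Jordan curves. These move by isotopy as $f$ varies in $N$, and never meet $W$. So whether $W_s$ and $W_t$ lie in the same component of $f^{-n}(W)$ does not depend on $f\in N$. Hence the $U_s(f)$ are distinct, and $S_f\cong S$.

**The Riemann maps are continuous.** Fix $x_s\in W_s$, and let $f_j\to f$ in $N$. A compact connected subset of $U_s(f)$ containing $x_s$ is mapped into $W$ by some $f^n$. The same holds for $f_j^n$ with $j$ large, so the subset lies in $U_s(f_j)$. Conversely, a domain containing $x_s$ and lying in infinitely many $U_s(f_j)$ has bounded $f$-orbits, so it lies in $U_s(f)$.

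By the kernel theorem, the Riemann maps $\psi$ normalized at the $x_s$ depend continuously on $f$. So do the Blaschke products $b_s$. Their degrees are constant, so their zeros also vary continuously, by Hurwitz's theorem. ∎

We give $E$ the complex structure lifted from $H$.

## 4. The linearized conjugacy equation

A tangent vector $\dot f$ to $\mathcal P^{S_0}$ is a collection of polynomials of degrees at most $d(s)-2$, with $\dot f_s=0$ if $d(s)=1$. In particular, $\dot f/f'\to0$ at infinity.

**Lemma 3.** *Let $f\in\mathcal P^{S_0}$. Let $W$ be a bounded open set containing all critical points, with $f(\overline W)\subset W$. If $v$ is holomorphic on $W$ and*
$$\dot f=v\circ f-f'v\quad\text{on }W,$$
*then $v=0$ and $\dot f=0$.*

*Proof.* Choose $\chi\in C_c^\infty(W)$ equal to $1$ on $f(\overline W)$. Define functions on $S_0\times\mathbb C$ by
$$v_0=\chi v,\qquad v_{n+1}=\frac{v_n\circ f-\dot f}{f'}.$$
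By induction, $v_n=v$ on $W$ for $n\ge1$. All zeros of $f'$ lie in $W$, so each $v_n$ is smooth. Again by induction, $v_n$ tends to $0$ at infinity, and
$$|\bar\partial v_n|=|\bar\partial v_0|\circ f^n.$$

The function $\bar\partial v_0$ vanishes outside $W\setminus f(W)$. This set lies in $K(f)$, and each orbit visits it at most once. So the functions $\bar\partial v_n$ are uniformly bounded, are supported in $K(f)$, and tend to $0$ pointwise.

For $a\in W$, apply the Cauchy–Pompeiu formula in the plane containing $a$. By dominated convergence,
$$v(a)=v_n(a)=\frac1\pi\int_{\mathbb C}\frac{\bar\partial v_n(z)}{a-z}\,dA(z)\longrightarrow0.$$
Thus $v=0$, and $\dot f=0$ on $W$. Since $W$ meets every plane with $d(s)\ge2$, we get $\dot f=0$. ∎

We also need the corresponding statement for Blaschke products.

**Lemma 4.** *Let $D$ be a trap for $\beta\in\mathcal B$, and let $\dot\beta$ be tangent to $\mathcal B$ at $\beta$. If $v$ is holomorphic on $D$ and $\dot\beta=v\circ\beta-\beta'v$ there, then $\dot\beta=0$.*

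*Proof.* The formula $v=(v\circ\beta-\dot\beta)/\beta'$ extends $v$ holomorphically to each $\beta^{-n}(D)$ in turn, hence to $S\times\mathbb D$. We show that every $v_s$ vanishes.

Let $s$ be periodic, with return map $b$ and corresponding variation $\dot b$. The chain rule gives $\dot b=v_s\circ b-b'v_s$. Since $b(0)=\dot b(0)=0$ and $b'(0)\ne1$, we have $v_s(0)=0$. Writing $v_s=zu$ gives
$$\lambda u=u\circ b-\dot b/b,\qquad\text{where }\lambda=zb'/b.\tag{2}$$
On the unit circle, $\dot b/b$ is imaginary, and $\lambda$ is real and greater than some $c>1$.

Put $M(r)=\max_{|z|=r}|u|$. Since $|b(z)|\le|z|$, equation (2) gives $cM(r)\le M(r)+O(1)$ as $r\to1$. So $u$ is bounded. Now take real parts in (2) and let $|z|\to1$. The maximum principle gives
$$c\sup|\operatorname{Re}u|\le\sup|\operatorname{Re}u|.$$
Hence $\operatorname{Re}u=0$, and $u$ is constant. Since $\dot b(1)=0$, evaluating (2) at $1$ gives $u=0$.

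Next let $s$ be nonperiodic, and assume inductively that $v_{F(s)}=0$. Then $v_s=-\dot\beta_s/\beta_s'$. By (1), this is holomorphic across the circle, and $v_s/z$ is imaginary there. Comparing Fourier coefficients gives
$$v_s=\alpha+itz-\bar\alpha z^2,\qquad\alpha\in\mathbb C,\ t\in\mathbb R.$$
The sum of the zeros $a_j$ of $\beta_s$ is $\frac1{2\pi i}\oint z\beta_s'/\beta_s\,dz$, and it vanishes identically on $\mathcal B$. Differentiating and integrating by parts, we get
$$0=-\frac1{2\pi i}\oint_{|z|=1}\frac{\dot\beta_s}{\beta_s}\,dz=\sum_jv_s(a_j)=d(s)\alpha-\bar\alpha\sum_ja_j^2.$$
Since $|\sum_j a_j^2|<d(s)$, we have $\alpha=0$. Finally, $\dot\beta_s(1)=0$ gives $t=0$. ∎

## 5. The map $\Pi$ is a proper local diffeomorphism

Fix $(f_0,\phi_0)\in E$, with model $\beta_0$ and a trap $D$ for $\beta_0$. Let $A$ be the Banach space of bounded holomorphic functions on $D$. We regard maps $h:D\to S_0\times\mathbb C$ near $\phi_0$, and maps $g:D\to D$ near $\beta_0$, as elements of $A$. The target component of each disc is kept fixed.

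**Proposition 5.** *Near $(f_0,\phi_0,\beta_0)$ in $H\times A\times A$, the solutions $(f,h,g)$ of*
$$f\circ h=h\circ g\tag{3}$$
*form the graph of a holomorphic map $g\mapsto(\mathbf f(g),\mathbf h(g))$, defined on a neighborhood of $\beta_0$ in $A$.*

*Proof.* For $g$ near $\beta_0$, the image $g(D)$ stays in a fixed compact subset of $D$. So $(f,h,g)\mapsto f\circ h-h\circ g$ is a holomorphic map into $A$. Its partial derivative in $(f,h)$ at the base point is the operator $L:\mathbb C^w\times A\to A$ given by
$$L(\dot f,\dot h)=(f_0'\circ\phi_0)\,\dot h+\dot f\circ\phi_0-\dot h\circ\beta_0.$$

The function $f_0'\circ\phi_0$ has $w$ zeros in $D$, with multiplicity, and none on $\partial D$. So the first term, as an operator on $\mathbb C^w\times A$, has kernel of dimension $w$ and closed range of codimension $w$. The second term has finite rank. The third is compact, by Montel's theorem. Thus $L$ is Fredholm of index $0$.

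Lemma 3, applied to $W=\phi_0(D)$ and $v=\dot h\circ\phi_0^{-1}$, says that $L$ is injective. Hence $L$ is invertible, and the implicit function theorem applies. ∎

**Corollary 6.** *$\Pi:E\to\mathcal B$ is a real-analytic local diffeomorphism.*

*Proof.* Restriction to $D$ is a real-analytic map $\mathcal B\to A$, so $\mathbf f|_{\mathcal B}$ is real-analytic near $\beta_0$. Suppose that its derivative at $\beta_0$ kills $\dot\beta$. Let $\dot h$ be the corresponding derivative of $\mathbf h$. Differentiating (3) gives
$$(f_0'\circ\phi_0)\,\dot h=\dot h\circ\beta_0+(\phi_0'\circ\beta_0)\,\dot\beta.$$
Put $v=-\dot h/\phi_0'$. Since $(f_0'\circ\phi_0)\phi_0'=(\phi_0'\circ\beta_0)\beta_0'$, this equation becomes $\dot\beta=v\circ\beta_0-\beta_0'v$. Lemma 4 gives $\dot\beta=0$. Both $\mathcal B$ and $H$ have real dimension $2w$, so $\mathbf f|_{\mathcal B}$ is a local diffeomorphism at $\beta_0$.

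For $(f,\phi)\in E$ near $(f_0,\phi_0)$, the triple $(f,\phi,\Pi(f,\phi))$ solves (3) and is near the base point. Hence $\mathbf f(\Pi(f,\phi))=f$. So, in the local coordinate $f$, the map $\Pi$ is the inverse of $\mathbf f|_{\mathcal B}$. ∎

**Proposition 7.** *$\Pi:E\to\mathcal B$ is proper.*

*Proof.* Let $(f_n,\phi_n)\in E$ have models $\beta_n\to\beta\in\mathcal B$. The $f_n$ and the $\phi_n$ are bounded. Along a subsequence, therefore, $f_n\to f\in\overline H$ and $\phi_n\to\phi$ locally uniformly. Then $f\circ\phi=\phi\circ\beta$. We do not need to know that $\phi$ is nonconstant.

If $s$ has period $k$, then $\phi(s,0)$ is fixed by $f^k$, with multiplier
$$\lim_n\,(f_n^k)'(\phi_n(s,0))=\lim_n\,(\beta_n^k)'(s,0)=(\beta^k)'(s,0)\in\mathbb D.$$
So $\phi(Z)$ consists of attracting cycles.

The critical points of $f_n$ are the $\phi_n$-images of those of $\beta_n$, which converge inside $S\times\mathbb D$. Hence every critical point of $f$ lies in the image of $\phi$, and its orbit converges to a cycle in $\phi(Z)$. Thus $f$ is hyperbolic with bounded critical orbits. As $f\in\overline H$, it follows that $f\in H$.

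Since $E\to H$ is a finite covering, a subsequence of $(f_n,\phi_n)$ converges in $E$. ∎

## 6. Proof of the theorem

### The diffeomorphism and the center

Let $E_0$ be a component of $E$. By Corollary 6 and Proposition 7, $\Pi:E_0\to\mathcal B$ is a covering. Since $\mathcal B$ is a cell, it is a real-analytic diffeomorphism.

By Lemma 1, $E_0$ contains exactly one pair $(f,\phi)$ with $f$ postcritically finite. The covering $E_0\to H$ has only one point over this $f$, so it has degree one.

Thus every chart of every map in $H$ extends to a unique continuous family of charts $(\phi_f)_{f\in H}$. There are finitely many such families. Each gives a model map $f\mapsto\Pi(f,\phi_f)$, which is a real-analytic diffeomorphism $H\to\mathcal B$. With Lemma 1, this proves (b).

### Holomorphy

Let $H_1,H_2$ have schemes $S_1,S_2$ with $\overline{S_1}=\overline{S_2}$. Let $\pi_1,\pi_2$ be model maps coming from families of charts, and put $T=\pi_2^{-1}\circ\pi_1$. For $f\in H_1$, write $\phi_f$ for the chart of $f$, write $\psi_f$ for the chart of $T(f)$, and let $\beta_f\in\mathcal B^{S_2}=\mathcal B^{S_1}$ be their common model.

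Fix $f_0\in H_1$. Apply Proposition 5 to $(T(f_0),\psi_{f_0})$, with a trap $D\subset S_2\times\mathbb D$.

For $s\in S_2$, let $s^*$ be the first critical vertex among $s,F(s),F^2(s),\dots$. Define a change of coordinate on the disc indexed by $s$ by
$$m_{f,s}=\phi_{f,s^*}^{-1}\circ\phi_{f_0,s^*}.$$
On any given compact subset of $\mathbb D$, this map and its inverse are defined for $f$ near $f_0$, and tend to the identity as $f\to f_0$. On $D$, put
$$h_f=\psi_f\circ m_f,\qquad g_f=m_f^{-1}\circ\beta_f\circ m_f.$$
The triple $(T(f),h_f,g_f)$ solves (3) and tends to the base point as $f\to f_0$. So $T(f)=\mathbf f(g_f)$ near $f_0$.

If $s$ is not critical, then $s^*=F(s)^*$, so $g_{f,s}$ is the identity. If $s$ is critical, let $t$ be its successor in the reduced scheme, reached after $k$ steps in $S_1$. Then $f^k\circ\phi_{f,s}=\phi_{f,t}\circ\beta_{f,s}$, and therefore
$$g_{f,s}=\phi_{f_0,t}^{-1}\circ f^k\circ\phi_{f_0,s}.$$
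This depends holomorphically on $f$. Hence $T$ is holomorphic, and by symmetry so is $T^{-1}$.

### There are no other model maps

Let $\pi^1,\dots,\pi^\ell$ be the distinct model maps of $H$ coming from families of charts. For $i\ne j$, the set $\{\pi^i=\pi^j\}$ is the fixed set of the holomorphic map $(\pi^j)^{-1}\circ\pi^i$. It is therefore a proper complex-analytic subset of $H$. The complement of the union of these sets is connected and dense.

Any model map agrees at each point with some $\pi^j$, because a conformal conjugacy with an element of $\mathcal B$ is a chart. By continuity, $j$ is constant on that complement. So the model map equals $\pi^j$ everywhere. This completes (a) and (c).

### The finite ambiguity

Take a family of charts $\phi_f$ on $H$. Take the family $\psi_g$ on $H_*$ that is the identity at $\beta_*$. Let $\pi,\pi_*$ be their model maps, and put $T=\pi_*^{-1}\circ\pi$.

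For $\gamma\in\Gamma$, set $g=T(f)$ and $\tilde g=\gamma^{-1}\circ g\circ\gamma$. Then
$$\phi_f\circ\psi_g^{-1}\circ\gamma\circ\psi_{\tilde g}$$
is a continuous family of charts on $H$, with model $\pi_*(\tilde g)$. The corresponding biholomorphism $H\to H_*$ is $f\mapsto\gamma^{-1}\circ T(f)\circ\gamma$.

At the center $c$ of $H$, this family equals $\phi_c\circ\gamma$. Every chart of $c$ has this form. Indeed, its model is $\beta_*$, and a conformal automorphism of $S\times\mathbb D$ commuting with $\beta_*$ preserves the set $S\times\{0\}$ of preperiodic points, so it lies in $\Gamma$.

Thus, as $\pi$ varies, the maps $\pi_*^{-1}\circ\pi$ form one $\Gamma$-orbit. Applying this to $H=H_*$ shows that other choices of $\pi_*$ give the same orbit. This proves (d). ∎

**Remark.** If charts must respect a fixed labeling of the Fatou components, the same argument applies with $\Gamma$ replaced by the subgroup $\mathcal G$ on which $\sigma=\mathrm{id}$. The number of resulting model maps is then $|\mathcal G/\mathcal G_0|$, where $\mathcal G_0$ is the kernel of the action on $\mathcal P^S$. This is the count stated in [M1].
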